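\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Th}{\mathcal T_h}

\begin{document}

\title{Finite element de Rham complexes with diagonal mass matrices via orthogonal $M$-decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $M$-decomposition is an orthogonal splitting of a local space that is adapted to its traces. Its existence is tested by an index and can be enforced by adding that many functions. Chen, Monk and Zhang used this idea to design superconvergent HDG methods for Maxwell's equations in two dimensions. We apply it to the problem of mass lumping on simplices. In every dimension and for every order $r$, we construct a conforming finite element de Rham complex in which each space has a locally supported orthonormal basis. No quadrature is involved, the mesh is only shape regular, and the coefficients may be anisotropic and merely measurable. The spaces are the standard ones plus $O(r^{n-1})$ polynomial bubbles per element, and they admit bounded commuting projections. We obtain explicit and spectrally correct Galerkin methods of arbitrary order for Maxwell's equations on tetrahedra, and local coderivatives of arbitrary order for the Hodge Laplacian. A variant with slightly larger spaces is stable for time steps of size $h/r^2$, uniformly in $r$.
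\end{abstract}

\section{Introduction}

Large electromagnetic simulations in the time domain rely on explicit methods. The prototype is Yee's scheme \cite{Yee}, which conserves energy and solves no linear systems, but is of low order and needs a rectangular grid. Edge elements \cite{Ned,Monk} keep the conservation properties on tetrahedral meshes and at every order. However, their mass matrix has a dense inverse, so each time step requires a global solve.

The usual remedy is mass lumping, in which the inner product is replaced by a quadrature rule. On tensor product meshes this works at high order \cite{CM}. On simplices it has been carried out one order at a time. Diagonal lumping of Whitney forms requires conditions on the mesh \cite{BK}. Enriched edge elements of low order were proposed in \cite{EJ}, and a second order method on tetrahedra with a block diagonal mass matrix was analyzed by Egger and Radu \cite{ER}. Even for scalar waves, the tetrahedral elements in use come from a search for quadrature rules, degree by degree \cite{GMV}.

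The same obstacle appears for stationary problems. In a mixed method for the Hodge Laplacian the derivative is local, but the discrete coderivative contains an inverse mass matrix. Lee and Winther \cite{LW} obtained local coderivatives at lowest order by quadrature, and Lee \cite{Lee} reached high order on cubical meshes.

Locality at high order is available if conformity is given up. Examples are discontinuous Galerkin methods \cite{HW}, staggered methods \cite{CE}, the dual cell method, recently extended to unstructured three-dimensional grids \cite{CKSW}, and broken finite element complexes \cite{CPG}. To the best of our knowledge, the following question has remained open, even if quadrature and block diagonal matrices are allowed.
\begin{quote}
Is there a conforming finite element de Rham complex of arbitrary order on general simplicial meshes whose mass matrices are diagonal?
\end{quote}

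Our approach comes from the $M$-decomposition, introduced by Cockburn, Fu and Sayas \cite{CFS} and developed for Maxwell's equations by Chen, Monk and Zhang \cite{CMZ}. There a local space is split into an interior part and its orthogonal complement, on which the trace is an isomorphism onto a space $M(\partial K)$. One integer measures the failure of such a splitting, and it is also the number of functions that must be added. We follow this plan with a different orthogonality requirement, and hence a different index. The idea of making local bases orthogonal by adding interior functions is due to Donovan, Geronimo and Hardin, who built continuous orthogonal scaling functions on the line \cite{DGH1} and piecewise affine ones on triangulations \cite{DGH2}. The new difficulty is to treat all spaces of a complex at once, with uniform bounds and without creating spurious cohomology.

The purpose of this paper is to answer the question affirmatively, in every dimension and for all form degrees. The mass matrices are diagonal for the \emph{exact} inner products. Our methods are therefore true Galerkin methods, and the usual theory applies to them without consistency errors. We also determine the least number of bubbles that an orthogonal decomposition of a given local space requires. For tetrahedral edge elements of order $r$ it lies between $r^2-r$ and $4r^2+2r$.

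The paper is organized as follows. Section~\ref{sec:spaces} fixes the notation and states the main theorem. Section~\ref{sec:M} introduces orthogonal $M$-decompositions and their index. Section~\ref{sec:error} derives the consequences for Maxwell's equations and the Hodge Laplacian. The spaces are constructed in Section~\ref{sec:construction}, which is followed by a short conclusion.

\section{The finite element spaces}\label{sec:spaces}

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz polyhedron with a conforming, shape regular simplicial mesh $\Th$. We do not assume quasi-uniformity. The diameter of a simplex $f$ is $h_f$. A \emph{face} is a subsimplex of any dimension $0,\dots,n$, and a \emph{facet} is a face of dimension $n-1$.

We use the notation of \cite{AFW06}. Thus $H\Lambda^k$ consists of the square integrable $k$-forms with square integrable exterior derivative, $H_0\Lambda^k$ is the subspace with zero trace on $\partial\Omega$, and $\tr_f$ is the pullback to $f$. For $n=3$ the spaces are $H^1$, $\bm H(\mathrm{curl})$, $\bm H(\mathrm{div})$ and $L^2$, and $d$ stands for grad, curl and div.

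For each $k$, let $a_k$ be a measurable field of symmetric maps on $k$-covectors with $\kappa^{-1}\le a_k\le\kappa$. For $k$-forms we set
\[
(u,v)_K=\int_K\langle a_ku,v\rangle,\qquad \|v\|_K^2=(v,v)_K,
\]
and we drop the subscript for integrals over $\Omega$. Orthogonality and distances refer to these products. The unweighted $L^2$ norm on a face $f$ is $\|\cdot\|_{0,f}$.

Let $\Pc_\rho\Lambda^k(f)$ be the polynomial $k$-forms of degree at most $\rho$. The trimmed space $\Pc_\rho^-\Lambda^k(f)$ is spanned by the forms $\lambda^\alpha\phi_\sigma$ with $|\alpha|=\rho-1$, where the $\lambda_i$ are the barycentric coordinates and the $\phi_\sigma$ are the Whitney $k$-forms. It lies between $\Pc_{\rho-1}\Lambda^k(f)$ and $\Pc_\rho\Lambda^k(f)$, and the trimmed family is preserved by $d$ and by traces. For $n=3$ it gives the Lagrange, N\'ed\'elec, Raviart--Thomas and discontinuous elements.

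We need two standard inverse inequalities \cite{WH,Dit}. If $v$ has degree at most $\rho\ge1$ on a shape regular simplex $g$, and $F\subset g$ has codimension one, then
\begin{equation}\label{inverse}
\|v\|_{0,F}^2\le C\rho^2h_g^{-1}\|v\|_{0,g}^2,\qquad
\|dv\|_{0,g}\le C\rho^2h_g^{-1}\|v\|_{0,g}.
\end{equation}

Fix integers $1\le N\le r$ and put $r_j=r+jn(N-1)$. Our starting point is the complex
\begin{align*}
V^k(K)&=\{v\in\Pc^-_{r_n}\Lambda^k(K):\ \tr_fv\in\Pc^-_{r_{\dim f}}\Lambda^k(f)\text{ for all faces }f\subset K\},\\
V_h^k&=\{v\in H\Lambda^k:\ v|_K\in V^k(K)\text{ for all }K\in\Th\}.
\end{align*}
For $N=1$ this is the standard trimmed complex of order $r$, and for every $N$ it contains that complex. The parameter $N$ serves only to make constants independent of $r$.

\emph{Throughout, $C$ depends only on $n$, $\kappa$, the shape regularity and the ratio $r/N$. Constants $C_r$ may also depend on $r$ and $\Omega$.}

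We write $\tr v$ for the collection of the traces of $v$ on the facets of $K$, and set $M^k(\partial K)=\tr V^k(K)$. A \emph{bubble} is a polynomial form on $K$ with $\tr v=0$. The derivative of a bubble is a bubble. Our main result follows, and its proof is given in Section~\ref{sec:construction}.

\begin{theorem}\label{main}
For every $K\in\Th$ there are spaces of bubbles $Z^0(K),\dots,Z^{n-1}(K)$, depending only on $r$, $N$, $K$ and the coefficients on $K$ (for given $\kappa$ and shape regularity), with the following properties. Put $Z^{-1}(K)=Z^n(K)=\{0\}$ and
\[
X^k(K)=V^k(K)\oplus dZ^{k-1}(K)\oplus Z^k(K),\qquad
X_h^k=\{v\in H\Lambda^k:\ v|_K\in X^k(K)\text{ for all }K\}.
\]
Then $dX_h^k\subset X_h^{k+1}$, and for $k=0,\dots,n$:
\begin{enumerate}
\item[(i)] $X_h^k$ has an orthonormal basis in which each function is attached to a face $f$ and is supported in the elements containing $f$. The functions attached to faces $f\not\subset\partial\Omega$ form a basis of $X_{h,0}^k:=X_h^k\cap H_0\Lambda^k$.
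\item[(ii)] $\dim Z^k(K)=\dim M^k(\partial K)\le Cr^{n-1}$, and all forms in $X^k(K)$ are polynomials of degree at most $Cr$. In particular,
\begin{equation}\label{cfl}
\|dv\|_K\le C_{\rm inv}\,r^2h_K^{-1}\|v\|_K\quad\text{for all }v\in X^k(K),\qquad C_{\rm inv}\le C.
\end{equation}
\item[(iii)] There are projections $\pi^k:L^2\Lambda^k\to X_h^k$ with $\|\pi^kv\|\le C_r\|v\|$ and $d\pi^k=\pi^{k+1}d$ on $H\Lambda^k$. The same holds for $X_{h,0}^k$ and $H_0\Lambda^k$.
\end{enumerate}
\end{theorem}

With $N=1$, the spaces have exactly the traces of the standard elements. Table~\ref{dims} lists their dimensions on a tetrahedron. With $N=\lceil\varepsilon r\rceil$ for a fixed $\varepsilon\in(0,1]$, the constants in (ii) do not depend on $r$. In this case $r_n\le(1+n^2\varepsilon)r$, so $\dim X^k(K)$ exceeds the standard dimension by a factor of at most $(1+n^2\varepsilon)^n+C/r$.

\begin{table}[ht]
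\centering
\caption{Local dimensions for $n=3$ and $N=1$.}\label{dims}
\begin{tabular}{l|c|c|c}
\hline
Space & $\dim V^k(K)$ & $\dim M^k(\partial K)$ & $\dim X^k(K)-\dim V^k(K)$\\
\hline
$H^1$ & $(r+1)(r+2)(r+3)/6$ & $2r^2+2$ & $2r^2+2$\\
$\bm H(\mathrm{curl})$ & $r(r+2)(r+3)/2$ & $4r^2+2r$ & $6r^2+2r+2$\\
$\bm H(\mathrm{div})$ & $r(r+1)(r+3)/2$ & $2r^2+2r$ & $6r^2+4r$\\
$L^2$ & $r(r+1)(r+2)/6$ & $0$ & $2r^2+2r$\\
\hline
\end{tabular}
\end{table}

We close this section by splitting $V_h^k$ into contributions from the faces. For an integer $L\ge1$, let $T_L$ be the Chebyshev polynomial and define
\[
\chi_L(t)=\Big(\frac{1-T_L(1-2t)}{2L^2t}\Big)^n .
\]
This is a polynomial of degree $n(L-1)$. For $t=\sin^2\theta$ it equals $(\sin L\theta/(L\sin\theta))^{2n}$. Hence, for $0\le t\le1$ and $1\le c\le n$,
\begin{equation}\label{chi}
\chi_L(0)=1,\qquad 0\le\chi_L(t)\le\min\{1,(L^2t)^{-n}\},\qquad
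\int_0^1\chi_L(t)^2t^{c-1}\,dt\le2L^{-2c}.
\end{equation}

For a face $f$ of dimension $j$, let $\mathring V^k(f)$ consist of the forms in $\Pc^-_{r_j}\Lambda^k(f)$ with zero trace on $\partial f$. On an element $K\supset f$, let $\lambda_f$ be the sum of the barycentric coordinates of the vertices of $f$. Let $p_f$ be the map into $f$ whose barycentric coordinates are $\lambda_i/\lambda_f$. For $\mu\in\mathring V^k(f)$ we define
\[
E_f\mu=\chi_N(1-\lambda_f)\,\lambda_f^{r_j+k}\,p_f^*\mu\quad\text{on }K\supset f,
\]
and $E_f\mu=0$ on all other elements. For $N=1$ this is the extension operator of \cite{AFW09}. The maps $p_f$ also underlie the bubble transform \cite{FW}.

\begin{lemma}\label{geom}
We have $E_f\mu\in V_h^k$, $\tr_fE_f\mu=\mu$, and $\tr_gE_f\mu=0$ for every face $g\not\supset f$. If $g\supsetneq f$, then
\begin{equation}\label{ext}
\|\tr_gE_f\mu\|_{0,g}^2\le C\,(h_g/r^2)^{\dim g-\dim f}\|\mu\|_{0,f}^2 .
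\end{equation}
Moreover, $V_h^k=\bigoplus_fE_f\mathring V^k(f)$, and likewise on a single element.
\end{lemma}

\begin{proof}
For a Whitney form of $f$ one has $p_f^*\phi_\sigma=\lambda_f^{-k-1}\phi_\sigma$. So if $\mu=\sum c_{\alpha\sigma}\lambda^\alpha\phi_\sigma$, then $\lambda_f^{r_j+k}p_f^*\mu$ is the same expression in the barycentric coordinates of $K$. Therefore the trace of $E_f\mu$ on $g\supset f$ does not depend on $K$, lies in $\Pc^-_{r_{j+1}}\Lambda^k(g)$, and equals $\mu$ for $g=f$.

Let $g\not\supset f$. If $g\cap f=\emptyset$, the expression vanishes on $g$. Otherwise $p_f$ maps $g\cap\{\lambda_f>0\}$ into $g\cap f\subset\partial f$, and the trace vanishes again. This proves the first sentence.

To prove \eqref{ext}, scale so that $h_g=1$ and put $c=\dim g-j$. Write the points of $g$ as $x=(1-t)y+tz$, with $y\in f$ and $z$ in the opposite face of $g$. Then $\lambda_f=1-t$ and $p_f(x)=y$, and the Jacobian is at most $Ct^{c-1}$. Since $|Dp_f|\le C/\lambda_f$, we have $|\tr_gE_f\mu(x)|\le C\chi_N(t)|\mu(y)|$. Now \eqref{chi} gives \eqref{ext}, because $C$ may depend on $r/N$.

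Finally, suppose that $v\in V_h^k$ has zero trace on all faces of dimension less than $j$. Then $v-\sum_{\dim f=j}E_f\tr_fv$ has zero trace on all faces of dimension at most $j$. Induction on $j$ gives the existence and the uniqueness of the decomposition.
\end{proof}

\section{Orthogonal $M$-decompositions}\label{sec:M}

In this section we fix $K$ and $k<n$. By Lemma~\ref{geom},
\[
M(\partial K):=M^k(\partial K)=\bigoplus_{f\subsetneq K}M_f,\qquad M_f=\tr E_f\mathring V^k(f).
\]
We call a finite dimensional space $U$ of polynomial $k$-forms on $K$ \emph{admissible} if $\tr U=M(\partial K)$. Its subspace of bubbles is $\mathring U$.

\begin{definition}
An admissible space $U$ has an \emph{orthogonal $M$-decomposition} if there are subspaces $U_f$ such that the sum
\[
U=\mathring U\oplus\bigoplus_{f\subsetneq K}U_f
\]
is orthogonal and each map $\tr:U_f\to M_f$ is an isomorphism.
\end{definition}

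As in \cite{CFS,CMZ}, we want to test this property with one number. For $\mu\in M(\partial K)$, let $e_U\mu$ be the element of $U$ of least norm with trace $\mu$, and put $S_U(\mu)=\|e_U\mu\|_K^2$. The quadratic form $S_U$ is positive definite. It is the Schur complement of the local mass matrix. We use the same letter for a quadratic form and its bilinear form, so that
\begin{equation}\label{schur}
(e_U\mu,v)_K=S_U(\mu,\tr v)\qquad\text{for all }v\in U.
\end{equation}
A quadratic form on $M(\partial K)$ is called \emph{diagonal} if it makes the spaces $M_f$ mutually orthogonal. We define the index
\begin{equation}\label{index}
I(U)=\min\{\rank(S_U-D):\ D\text{ is diagonal and }0<D\le S_U\}\le\dim M(\partial K).
\end{equation}

The main result of this section is proved in Section~\ref{sec:proofindex}.

\begin{theorem}\label{thm:index}
Let $U$ be admissible.
\begin{enumerate}
\item[(a)] $U$ has an orthogonal $M$-decomposition if and only if $I(U)=0$.
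\item[(b)] The least dimension of a space $Z$ of bubbles such that $U+Z$ has an orthogonal $M$-decomposition is $I(U)$.
\item[(c)] If $N=1$, $k\le n-2$ and $a_k$ is constant on $K$, then $I(V^k(K))\ge\binom{n-1}{k}\binom{r+k-1}{n-1}$.
\end{enumerate}
\end{theorem}

Part (c) shows that the order $r^{n-1}$ in Theorem~\ref{main}(ii) cannot be lowered by any orthogonal $M$-decomposition. For $n=3$ and $k=1$, the lower bound is $r^2-r$.

As an example, take $k=0$, $r=1$ and $a_0=1$. The matrix of $S_U$ for $U=\Pc_1(K)$ is a multiple of $\mathrm{Id}+\bm 1\bm 1^T$, so $I(U)=1$. In every dimension, a single bubble per element gives the linear Lagrange element an orthogonal basis.

\subsection{Properties of the Schur complement}

The first lemma shows that bubbles can make $S_U$ as small as we wish.

\begin{lemma}\label{thin}
Let $U\subset\Pc_\rho\Lambda^k(K)$ be admissible, with $\rho\ge1$, and let $L\ge1$ be an integer. There is an admissible space $W$ with
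\[
U\subset W\subset\Pc_{\rho+n(n+1)L}\Lambda^k(K),\qquad S_W\le C(\rho/L)^2S_U .
\]
\end{lemma}

\begin{proof}
Let $\psi=1-\prod_{i=0}^n(1-\chi_L(\lambda_i))$. Then $\psi=1$ on $\partial K$ and $0\le\psi\le\sum_i\chi_L(\lambda_i)$ in $K$. We take $W=U+\psi U$. It suffices to show that $\|\chi_L(\lambda_i)v\|_{0,K}\le C(\rho/L)\|v\|_{0,K}$ for $v\in U$.

On $\{\lambda_i\ge1/2\}$ we have $\chi_L(\lambda_i)\le2/L^2$ by \eqref{chi}. For $t\le1/2$, the slice $K_t=K\cap\{\lambda_i=t\}$ is a facet of the simplex $K\cap\{\lambda_i\ge t\}$, which is similar to $K$ and at least half as large in diameter. By \eqref{inverse} and \eqref{chi},
\[
\int_{K\cap\{\lambda_i\le1/2\}}\chi_L(\lambda_i)^2|v|^2
\le Ch_K\int_0^{1/2}\chi_L(t)^2\|v\|_{0,K_t}^2\,dt\le C\frac{\rho^2}{L^2}\|v\|_{0,K}^2 .\qedhere
\]
\end{proof}

The second lemma shows that every form between $S_W$ and $S_U$ is itself a Schur complement. Its proof is an explicit formula.

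\begin{lemma}[Filling]\label{fill}
Let $U\subset W$ be admissible. Let $B$ be a space of bubbles orthogonal to $W$, with $\dim B=\dim M(\partial K)$. If $S_W<D\le S_U$, then there is a space of bubbles $Z\subset W+B$ with
\[
U\cap Z=\{0\},\qquad \dim Z=\rank(S_U-D),\qquad S_{U+Z}=D .
\]
If in addition $2S_W\le D$ and $2D\le S_U\le\Gamma D$, then
\begin{equation}\label{angle}
\|z\|_K\le2\sqrt\Gamma\,\dist(z,W)\qquad\text{for all }z\in Z.
\end{equation}
\end{lemma}

\begin{proof}
Choose a basis of $M(\partial K)$, identify quadratic forms with matrices, and let $\iota$ be an isometry from the coordinate space onto $B$. The map $\beta=e_U-e_W$ takes values in $\mathring W$. Its range is therefore orthogonal to that of $e_W$. Both ranges are orthogonal to $\mathring U$ and to $B$. Hence the Gram matrix of $\beta$ is $G=S_U-S_W$.

The matrix $A=D-S_W$ satisfies $0<A\le G$, so $A-AG^{-1}A\ge0$. We define
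\begin{equation}\label{phi}
Y=(A-AG^{-1}A)^{1/2},\qquad \varphi=e_W+\beta G^{-1}A+\iota Y,\qquad Z=(\varphi-e_U)M(\partial K).
\end{equation}
Then $\tr\varphi\mu=\mu$, so $Z$ consists of bubbles. Moreover $\varphi\mu\perp\mathring U$, and
\begin{align*}
(\varphi\mu,\varphi\nu)_K&=\nu^T(S_W+AG^{-1}A+Y^2)\mu=D(\mu,\nu),\\
(\varphi\mu,e_U\nu)_K&=\nu^T(S_W+GG^{-1}A)\mu=D(\mu,\nu).
\end{align*}
The space $U+Z$ is spanned by $\mathring U$ and the ranges of $e_U$ and $\varphi$. Thus $(\varphi\mu,v)_K=D(\mu,\tr v)$ for all $v\in U+Z$. This means that $\varphi=e_{U+Z}$ and $S_{U+Z}=D$.

The two identities also give
\[
\|(\varphi-e_U)\mu\|_K^2=S_U(\mu)-D(\mu),
\]
which determines $\dim Z$. Since $Z$ consists of bubbles orthogonal to $\mathring U$, we have $U\cap Z=\{0\}$.

Under the additional assumptions, $D/2\le A\le G/2$. Hence $Y^2\ge A/2\ge S_U/(4\Gamma)$. For $z=(\varphi-e_U)\mu$ we conclude that
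\[
\dist(z,W)^2=|Y\mu|^2\ge S_U(\mu)/(4\Gamma)\ge\|z\|_K^2/(4\Gamma).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:index}}\label{sec:proofindex}

\begin{proof}
\textbf{Part (a).} The orthogonal complement of $\mathring U$ in $U$ is the range of $e_U$. So the only candidates are $U_f=e_UM_f$. They are mutually orthogonal exactly when $S_U$ is diagonal, that is, when $I(U)=0$.

\textbf{Part (b).} Suppose that $U'=U+Z$ has an orthogonal $M$-decomposition. Then $D=S_{U'}$ is diagonal and $0<D\le S_U$. The map $e_U-e_{U'}$ has Gram matrix $S_U-D$ and takes values in the orthogonal complement of $\mathring U$ in $\mathring U+Z$. Hence $I(U)\le\rank(S_U-D)\le\dim Z$.

Conversely, let $D$ attain the minimum in \eqref{index}. Lemma~\ref{thin} with $L$ large gives $W$ with $S_W<D$. The bubbles form an infinite dimensional space, so a space $B$ as in Lemma~\ref{fill} exists. That lemma gives $Z$ of dimension $I(U)$ such that $S_{U+Z}$ is diagonal.

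\textbf{Part (c).} Let $U=V^k(K)$ and $F=\{\lambda_0=0\}$. The stated bound is $\dim\mathring V^k(F)=\dim M_F$, see \cite{AFW06}. It is zero for $r=1$, so let $r\ge2$. It suffices to prove that the kernel of $S_U-D$ meets $M_F$ trivially whenever $D$ is diagonal.

Let $\mu\in M_F$ lie in this kernel, and put $w=e_U\mu$. Then $S_U(\mu,\nu)=0$ for $\nu\in M_f$ with $f\ne F$. A trace that vanishes on $F$ has no component in $M_F$. By \eqref{schur}, $w$ is therefore orthogonal to $\lambda_0\Pc_{r-2}\Lambda^k(K)\subset U$.

Write $w=\sum_\sigma w_\sigma\,d\lambda_\sigma$, where $\sigma$ runs over the $k$-element subsets of $\{1,\dots,n\}$. The trace of $w$ vanishes on $\{\lambda_i=0\}$ for each $i\ge1$, so $\lambda_i$ divides $w_\sigma$ whenever $i\notin\sigma$. As $k\le n-2$, we can write $w_\sigma=\lambda_i\lambda_jq$ with $q\in\Pc_{r-2}(K)$. Let $(\theta_\sigma)$ be the basis of constant $k$-forms dual to $(d\lambda_\sigma)$ with respect to $\langle a_k\cdot,\cdot\rangle$. Then
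\[
0=(w,\lambda_0q\,\theta_\sigma)_K=\int_K\lambda_0\lambda_i\lambda_jq^2 .
\]
Thus every $w_\sigma$ vanishes, and $\mu=0$.
\end{proof}

\section{Error analysis}\label{sec:error}

In this section we take Theorem~\ref{main} for granted and draw its consequences. The arguments are classical, because the methods are conforming Galerkin methods.

\subsection{Maxwell's equations}

Let $n=3$, and let $a_1=\epsilon_r$ and $a_2=\mu_r^{-1}$ be the permittivity and the inverse permeability. We consider
\begin{equation}\label{maxwell}
\epsilon_r\partial_t^2\bm u+\operatorname{curl}\mu_r^{-1}\operatorname{curl}\bm u=\bm J\ \text{ in }\Omega\times(0,T),
\qquad \bm n\times\bm u=\bm 0\ \text{ on }\partial\Omega .
\end{equation}
Put $t_j=j\Delta t$ and $\delta^2\bm u^j=(\bm u^{j+1}-2\bm u^j+\bm u^{j-1})/\Delta t^2$. The leapfrog Galerkin method determines $\bm u_h^j\in X^1_{h,0}$ by
\begin{equation}\label{leapfrog}
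(\delta^2\bm u_h^j,\bm v)+(d\bm u_h^j,d\bm v)=\int_\Omega\bm J(t_j)\cdot\bm v\qquad\text{for all }\bm v\in X^1_{h,0}.
\end{equation}
Let $\mathsf C$ be the matrix of the curl in the orthonormal bases of Theorem~\ref{main}. Its entries couple only functions that share an element. In coefficients, \eqref{leapfrog} reads
\[
\mathsf u^{j+1}=2\mathsf u^j-\mathsf u^{j-1}+\Delta t^2(\mathsf J^j-\mathsf C^T\mathsf C\,\mathsf u^j),
\]
so the method is fully explicit.

Write $\|\bm v\|_d^2=\|\bm v\|^2+\|d\bm v\|^2$. Let $R$ be the projection onto $X^1_{h,0}$ that is orthogonal for this norm, and let $\bm N_h\subset X^1_{h,0}$ be the standard N\'ed\'elec space of order $r$.

\begin{theorem}\label{thm:maxwell}
Let $\bm u\in C^2([0,T];\bm H_0(\mathrm{curl}))\cap C^4([0,T];\bm L^2)$ solve \eqref{maxwell}, and assume that
\[
\Delta t\le \frac{\min_Kh_K}{C_{\rm inv}\,r^2}.
\]
Set $\bm\theta^j=R\bm u(t_j)-\bm u_h^j$ and $\eta_0=\|\bm\theta^0\|_d+\|\bm\theta^1\|_d+\|\bm\theta^1-\bm\theta^0\|/\Delta t$. Then
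\[
\max_{t_j\le T}\|\bm u(t_j)-\bm u_h^j\|_d\le C_T\Big(\eta_0+\max_{0\le i\le2}\,\sup_t\,\inf_{\bm v\in\bm N_h}\|\partial_t^i\bm u(t)-\bm v\|_d+\Delta t^2\sup_t\|\partial_t^4\bm u(t)\|\Big),
\]
where $C_T$ depends only on $T$.
\end{theorem}

\begin{proof}
By the definition of $R$, we have $(\delta^2\bm\theta^j,\bm v)+(d\bm\theta^j,d\bm v)=(\bm g^j,\bm v)$ for $\bm v\in X^1_{h,0}$, where
\[
\bm g^j=(\delta^2-1)(R-1)\bm u(t_j)+\delta^2\bm u(t_j)-\partial_t^2\bm u(t_j).
\]
Taylor's formula and $\bm N_h\subset X^1_{h,0}$ bound $\|\bm g^j\|$ by a multiple of the last two terms in the claim.

Let $\bm p^j=(\bm\theta^{j+1}-\bm\theta^j)/\Delta t$ and $\bm m^j=(\bm\theta^{j+1}+\bm\theta^j)/2$. By \eqref{cfl}, $\Delta t\|d\bm p^j\|\le\|\bm p^j\|$, so
\[
\mathcal E^j:=\|\bm p^j\|^2+(d\bm\theta^{j+1},d\bm\theta^j)
=\|\bm p^j\|^2-\tfrac14\Delta t^2\|d\bm p^j\|^2+\|d\bm m^j\|^2\ge\tfrac34\|\bm p^j\|^2+\|d\bm m^j\|^2 .
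\]
Testing with $\bm\theta^{j+1}-\bm\theta^{j-1}$ gives $\mathcal E^j-\mathcal E^{j-1}=\Delta t(\bm g^j,\bm p^j+\bm p^{j-1})$. Hence
\[
(\mathcal E^j)^{1/2}\le\eta_0+2\Delta t\sum_{i=1}^j\|\bm g^i\|.
\]
Finally, $\|d\bm\theta^{j+1}\|\le\|d\bm m^j\|+\frac12\|\bm p^j\|$ and $\|\bm\theta^{j+1}\|\le\|\bm\theta^0\|+T\max_i\|\bm p^i\|$. The triangle inequality completes the proof.
\end{proof}

For smooth solutions and accurate starting values, the error is $O(h^r+\Delta t^2)$ with $h=\max_Kh_K$. The same energy identity shows that the method conserves a discrete energy when $\bm J=\bm 0$. For $N=\lceil\varepsilon r\rceil$, both $C_{\rm inv}$ and $C_T$ are independent of $r$. The time step then scales as \eqref{inverse} dictates for the standard elements.

\subsection{The Hodge Laplacian and the $L^2$ projection}

Let $d_h^*:X_h^k\to X_h^{k-1}$ be the adjoint of $d$. The mixed method for the Hodge Laplacian is the method defined by the operator $dd_h^*+d_h^*d$.

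\begin{corollary}
Fix $r$ and $N$. The following statements hold for the spaces $X_h^k$ and for the spaces $X_{h,0}^k$.
\begin{enumerate}
\item[(a)] The restriction of $d_h^*v$ to $K$ depends only on the values of $v$ on the elements that touch $K$. For $k=n$ it depends only on the values on $K$ and its facet neighbors.
\item[(b)] The discrete complex has the cohomology of the continuous one. The mixed method is uniformly stable and convergent, and its eigenvalues and eigenspaces converge without spurious modes as $h\to0$. This includes the Maxwell eigenvalue problem.
\item[(c)] The orthogonal projection $P$ onto $X^0_{h,0}$ satisfies $\|\nabla Pv\|_{0,\Omega}\le C_r\|\nabla v\|_{0,\Omega}$ for $v\in H_0^1(\Omega)$, without any condition on the grading of the mesh.
\end{enumerate}
\end{corollary}

\begin{proof}
If $(\Phi_i)$ is the orthonormal basis of $X_h^{k-1}$, then $d_h^*v=\sum_i(v,d\Phi_i)\Phi_i$. A function $\Phi_i$ that does not vanish on $K$ is attached to a face of $K$ of dimension at least $k-1$. This gives (a).

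Arnold, Falk and Winther \cite[Section 3]{AFW10} prove stability and convergence of the source and eigenvalue problems under the following hypotheses. The Hilbert complex has the compactness property, the subcomplexes become dense, and they admit cochain projections that are uniformly bounded in $L^2$. The weighted de Rham complex on a Lipschitz domain has the compactness property \cite{Pic}. The other hypotheses follow from $V_h^k\subset X_h^k$ and Theorem~\ref{main}(iii). Moreover, $X_h$ is the direct sum of $V_h$ and the exact complexes $dZ^{k-1}(K)\oplus Z^k(K)$, since $d$ is injective on $Z^k(K)$ by \eqref{poinc} below. So $X_h$ has the cohomology of $V_h$. This gives (b).

For (c), let $\omega_K$ be the union of the elements touching $K$. Bessel's inequality and the locality of the basis give $\|Pv\|_K\le\|v\|_{\omega_K}$. Let $\mathcal I$ be the piecewise linear Scott--Zhang operator \cite{SZ}. Then $Pv=\mathcal Iv+P(v-\mathcal Iv)$, and the claim follows from \eqref{cfl} and the local estimates for $\mathcal I$.
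\end{proof}

For Lagrange elements, the estimate in (c) is known only under restrictions on the grading, see \cite{BY}.

\section{Construction of the spaces}\label{sec:construction}

We now prove Theorem~\ref{main}. Adding bubbles to the $k$-forms forces us to add their derivatives to the $(k+1)$-forms. We therefore work upward in $k$. It is essential that the new bubbles stay uniformly away from closed forms, for then we never have to return to a space that is already orthogonalized. The free space $B$ in Lemma~\ref{fill} is used for this purpose. The proof has four steps.

\subsection{Step 1: A diagonal norm on the traces}

For $\mu=\sum_{f\subsetneq K}\tr E_f\mu_f\in M^k(\partial K)$, we define the diagonal form
\[
D_K(\mu)=\sum_{f\subsetneq K}(h_K/r^2)^{n-\dim f}\|\mu_f\|_{0,f}^2 .
\]
Decompositions of this kind, with vertex functions concentrated at scale $r^{-2}$, are used in \cite{AJ} to precondition scalar mass matrices.

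\begin{lemma}\label{equiv}
If $U$ is admissible and $V^k(K)\subset U\subset\Pc_\rho\Lambda^k(K)$ with $\rho\ge r$, then
\[
C^{-1}(r/\rho)^2D_K\le S_U\le CD_K .
\]
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{ext}, applied to the lifting $\sum_fE_f\mu_f\in U$.

For the lower bound, let $v\in U$ have trace $\mu$. On a facet, $\mu$ has degree at most $r_{n-1}\le Cr$. We apply \eqref{inverse} once with degree $\rho$ to pass from $K$ to a facet, and then repeatedly with degree $r_{n-1}$. For every $f\subsetneq K$ this gives
\[
(h_K/r^2)^{n-\dim f}\|\tr_fv\|_{0,f}^2\le C(\rho/r)^2\|v\|_K^2 .
\]
By Lemma~\ref{geom}, $\mu_f=\tr_fv-\sum_{e\subsetneq f}\tr_fE_e\mu_e$. Induction on $\dim f$, using \eqref{ext}, shows that the same bound holds with $\mu_f$ in place of $\tr_fv$.
\end{proof}

\subsection{Step 2: The local spaces}

Let $\rho_0=r_n$. We proceed by induction on $k=0,\dots,n-1$ and assume that
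\[
U:=V^k(K)+dZ^{k-1}(K)\subset\Pc_{\rho_k}\Lambda^k(K),\qquad r_n\le\rho_k\le Cr .
\]
This space is admissible, because $dZ^{k-1}(K)$ consists of bubbles. By Lemma~\ref{equiv}, there is $\gamma_k\ge1/C$ such that $D=\gamma_kD_K$ satisfies $2D\le S_U\le CD$. Lemma~\ref{thin}, with a suitable $L\le Cr$, then gives an admissible space $W$ with
\[
U\subset W\subset\Pc_m\Lambda^k(K),\qquad \rho_k\le m\le Cr,\qquad 2S_W\le D .
\]

Let $b_K=\lambda_0\cdots\lambda_n$. Let $q\le Cr$ be the least integer with $\dim\Pc_q(K)\ge\dim\Pc_m\Lambda^k(K)+\dim M^k(\partial K)$, and consider the space of bubbles
\[
\mathcal N=b_K\lambda_n^{m+1}\,\Pc_q(K)\,d\lambda_1\wedge\dots\wedge d\lambda_k .
\]
By the choice of $q$, it contains a subspace $B$ of dimension $\dim M^k(\partial K)$ that is orthogonal to $W$. We define $Z^k(K)$ to be the space $Z$ of Lemma~\ref{fill}. Then
\begin{equation}\label{diag}
X^k(K)=U\oplus Z^k(K),\qquad S_{X^k(K)}=\gamma_kD_K .
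\end{equation}
Since $S_U-D>0$, we have $\dim Z^k(K)=\dim M^k(\partial K)$.

All these forms have degree at most $\rho_{k+1}:=m+q+n+2\le Cr$. This closes the induction, which has only $n$ stages. Together with \eqref{inverse}, it proves Theorem~\ref{main}(ii). The inclusion $dX^k(K)\subset X^{k+1}(K)$ is clear from the definition.

The next lemma shows that the sum defining $X^{k+1}(K)$ is direct and stable.

\begin{lemma}\label{stable}
For $0\le k<n$ and $z\in Z^k(K)$,
\begin{equation}\label{poinc}
\|z\|_K\le C_rh_K\dist\big(dz,V^{k+1}(K)\big).
\end{equation}
Consequently, if $x=v+dz+z'$ with $v\in V^{k+1}(K)$, $z\in Z^k(K)$ and $z'\in Z^{k+1}(K)$, then $\|z\|_K\le C_rh_K\|x\|_K$.
\end{lemma}

\begin{proof}
Use $\lambda_1,\dots,\lambda_n$ as coordinates, and let $0\ne y=w\,d\lambda_1\wedge\dots\wedge d\lambda_k\in\mathcal N$. Since $k<n$, one coefficient of $dy$ is $\pm\partial w/\partial\lambda_n$. The polynomial $w$ is nonzero and divisible by $\lambda_n^{m+2}$. So this coefficient is nonzero and divisible by $\lambda_n^{m+1}$. Hence $dy\notin\Pc_m\Lambda^{k+1}(K)$.

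Both $\mathcal N$ and $\Pc_m\Lambda^{k+1}(K)$ are affine images of fixed finite dimensional spaces. Equivalence of norms and scaling give
\[
\|y\|_K\le C_rh_K\dist\big(dy,\Pc_m\Lambda^{k+1}(K)\big)\qquad\text{for all }y\in\mathcal N .
\]
Now write $z=w'+y$ with $w'\in W$ and $y\in B$. By \eqref{angle}, $\|z\|_K\le C\|y\|_K$. The space $\Pc_m\Lambda^{k+1}(K)$ contains both $dw'$ and $V^{k+1}(K)$. This proves \eqref{poinc}.

For the second claim, $z'=0$ if $k+1=n$. Otherwise $v+dz$ belongs to the space $W$ of stage $k+1$, so \eqref{angle} gives $\|z'\|_K\le C\|x\|_K$. In both cases $\|v+dz\|_K\le C\|x\|_K$, and \eqref{poinc} applies.
\end{proof}

\subsection{Step 3: The orthonormal basis}

For $k=n$ there is no interelement continuity, and any orthonormal bases of the spaces $X^n(K)$ will do. Let $k<n$. For a face $f$ with $\dim f<n$ and $\mu\in\mathring V^k(f)$, we define
\[
\Phi_f\mu=e_{X^k(K)}(\tr E_f\mu)\quad\text{on each }K\supset f,
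\]
and $\Phi_f\mu=0$ elsewhere. This form differs from $E_f\mu$ by bubbles, so it belongs to $X_h^k$.

The space $X_h^k$ is the sum of $V_h^k$ and the bubble spaces $\mathring X^k(K)$. By Lemma~\ref{geom},
\[
X_h^k=\bigoplus_{\dim f<n}\Phi_f\mathring V^k(f)\ \oplus\ \bigoplus_{K\in\Th}\mathring X^k(K).
\]
By \eqref{schur} and \eqref{diag}, different summands are orthogonal on every element, and
\[
(\Phi_f\mu,\Phi_f\nu)=\gamma_k\Big(\sum_{K\supset f}(h_K/r^2)^{n-\dim f}\Big)\int_f\langle\mu,\nu\rangle .
\]
Choose an $L^2(f)$-orthogonal basis of each $\mathring V^k(f)$ and an orthogonal basis of each $\mathring X^k(K)$. After normalization we obtain the required orthonormal basis.

By Lemma~\ref{geom} again, the trace of a form on $\partial\Omega$ vanishes exactly when its components attached to the faces $f\subset\partial\Omega$ vanish. This proves Theorem~\ref{main}(i).

\subsection{Step 4: Commuting projections}

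We first recall that there are commuting projections $\pi_V$ onto $V_h^k$ with $L^2$ norm at most $C_r$, with or without the boundary condition. For $N=1$ this is the theorem of Christiansen and Winther \cite{CW}, which holds on shape regular meshes.

For $N>1$ we compose their projection onto the trimmed complex of order $r_n$ with the projection-based interpolant $\mathcal J$ onto $V_h^k$ \cite{DB,CMO}. To define it, give each face $f$ the inner product $(\cdot,\cdot)_f$ of the equilateral simplex. We require that $w=\tr_f(v-\mathcal Jv)$ satisfy $\int_fw=0$ if $\dim f=k$, and
\[
(w,dy)_f=0\ \text{ for }y\in\mathring V^{k-1}(f),\qquad (dw,dy)_f=0\ \text{ for }y\in\mathring V^k(f).
\]
The sequence $0\to\mathring V^0(f)\to\dots\to\mathring V^{\dim f}(f)\to\mathbb R\to0$, which ends with the integral, is exact \cite{AFW06,CMO}. So these conditions determine $\mathcal Jv$ face by face. By Stokes' theorem, $\mathcal J$ commutes with $d$. It preserves zero traces. It is also affine invariant, and hence bounded by $C_r$ on polynomials of degree $r_n$.

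It remains to deal with the bubbles. On an element $K$, let $P_K$ be the projection onto $X^{k+1}(K)$ defined by
\[
\int_Kb_K\langle P_Kw-w,x\rangle=0\qquad\text{for all }x\in X^{k+1}(K).
\]
The degrees of these polynomials are at most $Cr$, so $\|P_Kw\|_K\le C_r\|w\|_K$. Since $b_Kx$ vanishes on $\partial K$, integration by parts and an inverse inequality also give
\[
\|P_Kdu\|_K\le C_rh_K^{-1}\|u\|_K .
\]
Write $P_Kw=v+dz+z'$ as in Lemma~\ref{stable}, and set $H_kw=z\in Z^k(K)$ on $K$. Put $H_{-1}=0$ and $H_n=0$, and define
\[
Q=dH_{k-1}+H_kd\qquad\text{on }H\Lambda^k .
\]

The range of $Q$ consists of bubbles, so it lies in $X^k_{h,0}$. By Lemma~\ref{stable}, \eqref{cfl} and the two bounds for $P_K$, we have $\|Qu\|_K\le C_r\|u\|_K$. Thus $Q$ extends to $L^2\Lambda^k$. It commutes with $d$, because $dQ=dH_kd=Qd$. By the definition of $H_{k-1}$ and $H_k$, it vanishes on $V_h^k$ and is the identity on each $Z^k(K)$ and $dZ^{k-1}(K)$. Therefore
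\[
\pi^k=Q+\pi_V(1-Q)
\]
is a commuting projection onto $X_h^k$, or onto $X^k_{h,0}$, with norm at most $C_r$. This proves (iii) and completes the proof of Theorem~\ref{main}. \qed

\section{Conclusion}

We have shown that conformity, arbitrary order and exactly diagonal mass matrices are compatible on all shape regular simplicial meshes, for every space of the de Rham complex. As with the $M$-decompositions of \cite{CFS,CMZ}, the property is decided on a single element by an index, and it is obtained by a filling whose dimension is at most that of the trace space. The resulting methods for Maxwell's equations are explicit, energy conserving and spectrally correct.

Several questions remain. The filling \eqref{phi} depends on the shape of the element and on the coefficients, and has to be computed by dense linear algebra for each of them. We have neither optimized the constants nor implemented the spaces, so we make no claim about their efficiency at low order. The bound on the degree of the bubbles is uniform in $r$ only when $N$ is proportional to $r$, and our bound for the commuting projections depends on $r$. It would be interesting to remove both restrictions, and to extend the construction to the elasticity complex.

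\end{document}
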